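\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\gr}{\operatorname{grade}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cocov}{\operatorname{cocov}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Z}{\mathbb{Z}}
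\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rout}{R_{\mathrm{out}}}

\begin{document}

\title{Auslander regular posets beyond distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Iyama and Marczinzik, a finite lattice has an Auslander regular incidence algebra exactly when it is distributive. We extend this to posets that need not be lattices. A connected Auslander regular poset is obtained from a distributive lattice by deleting a set $R$ of elements. When these elements are interior, which is automatic in order dimension two, we give a necessary and sufficient condition for Auslander regularity in terms of an algebra with vertex set $R$. We deduce that every finite bounded poset is an interval in a poset that is Auslander regular over all fields. We also show that Auslander regularity of a poset depends on the field, and we determine exactly which sets of characteristics can occur.
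\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Auslander turned the description of commutative Gorenstein rings by Bass \cite{Ba} into a definition that makes sense without commutativity \cite{FGR}. A finite dimensional algebra $A$ with minimal injective coresolution
$$0\rightarrow A\rightarrow I^0\rightarrow I^1\rightarrow\cdots$$
is \emph{$n$-Gorenstein} if $\pdim I^i\le i$ for $i<n$. It is \emph{Auslander regular} if this holds for every $n$ and $\gldim A<\infty$. A recent survey is \cite{KM}.

Let $KP$ be the incidence algebra of a finite poset $P$ over a field $K$. Iyama and Marczinzik \cite{IM} proved that for a lattice $L$ three conditions are equivalent: $L$ is distributive, $KL$ is $2$-Gorenstein, and $KL$ is Auslander regular. For lattices, Auslander regularity is therefore independent of $K$ and is inherited by intervals. A criterion for lattices in terms of the Coxeter matrix was found in \cite{KMT}. The classification for general posets is recorded as an open problem in \cite[Section 8]{D+}, where the field has characteristic zero and the Bruhat orders of $S_3$ and $S_4$ are given as examples. Kl\'asz, Kleinau, Marczinzik and Marquardt \cite{KKMM} characterised Auslander--Gorenstein algebras by the Auslander--Reiten bijection and reproved that the lattice has to be distributive. They also announce a classification of $2$-Gorenstein posets, and a class of Auslander regular posets containing the distributive lattices. We have not seen that forthcoming work, and we claim no priority for the description of $2$-Gorenstein posets in Proposition \ref{twogor}.

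Our first result extends the theorem of Iyama and Marczinzik. Write a distributive lattice $L$ as the lattice of order ideals of a poset $J$. Let $x\mapsto x^+$ be rowmotion on $L$, with inverse $x\mapsto x^-$. Call $c\in L$ \emph{interior} if $\max(c)$ and $\min(J\setminus c)$ are both maximal antichains of $J$. For $R\subseteq L$, let $E_R$ be the quotient of $KR$ that retains only the pairs $u\le v$ for which the interval $[u,v]$ of $L$ is Boolean. We write $P(c)$, $I(c)$ and $S_c$ for the indecomposable projective, injective and simple modules at a vertex $c$.

\begin{theorem*}[=Proposition \ref{twogor}, Theorem \ref{main}]
If $P$ is connected and $KP$ is Auslander regular, then $P$ is bounded and its MacNeille completion is distributive. Conversely, let $L$ be a distributive lattice and $R$ a set of interior elements. Then $K(L\setminus R)$ is Auslander regular if and only if
\[\Ext^h_{E_R}(I(c),S_d)\ne0\ \mbox{ and }\ \Ext^{h'}_{E_R}(S_c,P(e))\neq0\quad\Longrightarrow\quad |e^+|-h'\le|d^+|-h\]
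for all $h,h'\geq0$ and all $c,d,e\in R$ with $c^-,d^+,e^+\notin R$.
\end{theorem*}

A lattice is its own completion, and the condition is empty for $R=\emptyset$, so this contains the characterisation in \cite{IM}. The theorem decides Auslander regularity for all posets of order dimension at most two (Corollary \ref{dimtwo}). It shows that any antichain of interior elements may be deleted (Corollary \ref{antichain}). It also gives, for every $n\geq2$, a poset that is $n$-Gorenstein but not $(n+1)$-Gorenstein (Corollary \ref{hierarchy}).

When some deleted elements are not interior, we only have a direct translation of the Auslander condition into simplicial cohomology (Proposition \ref{topological}), and we do not obtain a list of all Auslander regular posets. The next two theorems restrict the form that a general answer can take. The first rules out a characterisation by forbidden intervals or forbidden subposets.

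\begin{theorem*}[=Theorem \ref{universal}]
Every finite bounded poset is isomorphic to an interval of a finite poset whose incidence algebra is Auslander regular over every field.
\end{theorem*}

The second rules out any characterisation that does not refer to the field.

\begin{theorem*}[=Theorem \ref{characteristic}]
For every finite set $\Sigma$ of primes there is a finite poset $P$ such that $KP$ is Auslander regular if and only if $\ch K\notin\Sigma$. Conversely, every finite poset that is Auslander regular over some field behaves in this way for some finite set $\Sigma$ of primes.
\end{theorem*}

In both constructions we choose $R$ so that $E_R$ is a replicated algebra of a fractionally Calabi--Yau algebra. Chan, Iyama and Marczinzik \cite{CIM} showed that suitable replicated algebras of this kind are higher Auslander algebras, and Lemma \ref{replicated} is a form of that mechanism. Our criterion transfers it to incidence algebras. It then remains to build fractionally Calabi--Yau algebras out of an arbitrary poset and out of a lens space.

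\section{Preliminaries}
Posets are finite, algebras are finite dimensional over a field $K$, and modules are finite dimensional right modules. We write $D=\Hom_K(-,K)$.

\subsection{Preliminaries on incidence algebras}
We view $KP$-modules as covariant functors from $P$ to vector spaces. For a convex subset $X\subseteq P$, let $K_X$ be the module with value $K$ on $X$, value $0$ elsewhere, and identity maps inside $X$. Thus $P(x)=K_{\up x}$ and $I(x)=K_{\dn x}$, where $\up x$ and $\dn x$ are the principal filter and the principal ideal of $x$. The least and greatest elements of a bounded poset are $\hat0$ and $\hat1$. We put
\[\mu^i(x,y)=\dim\Ext^i_{KP}(S_x,P(y)),\qquad \beta^i(x,y)=\dim\Ext^i_{KP}(I(x),S_y).\]
So $\mu^i(x,y)$ is the multiplicity of $I(x)$ in degree $i$ of the minimal injective coresolution of $P(y)$. Likewise $\beta^i(x,y)$ is the multiplicity of $P(y)$ in degree $i$ of the minimal projective resolution of $I(x)$. The least $i$ with $\mu^i(x,y)\ne0$ for some $y$ is $\gr S_x$. Hence $KP$ is $n$-Gorenstein if and only if $\pdim I(x)\le\gr S_x$ whenever $\gr S_x<n$.

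\begin{lemma}\label{auslander}
The following are equivalent.
\begin{enumerate}
\item $KP$ is Auslander regular.
\item If $\mu^i(x,y)\ne0$ and $\beta^j(x,y')\neq0$, then $j\le i$.
\item If $\mu^i(x,y)\ne0$ and $\beta^j(x',y)\neq0$, then $i\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\gldim KP<\infty$, condition (2) restates (1), and (3) restates (1) for the opposite algebra. The Auslander condition is left-right symmetric \cite[Theorem 3.7]{FGR}.
\end{proof}

We write $\tilde H^*(X)$ for the reduced cohomology over $K$ of the order complex of a poset $X$, with $\tilde H^{-1}(\emptyset)=K$. The following computation is standard, compare \cite{IZ}.

\begin{lemma}\label{ext}
\begin{enumerate}
\item For an order ideal $X\subseteq P$, the space $\Ext^i(S_x,K_X)$ is isomorphic to $\tilde H^{i-1}(\{z\in X\mid z>x\})$ if $x\in X$, and is zero otherwise.
\item For an order filter $X\subseteq P$, the space $\Ext^i(K_X,S_y)$ is isomorphic to $\tilde H^{i-1}(\{z\in X\mid z<y\})$ if $y\in X$, and is zero otherwise.
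\item We have $\mu^i(x,y)=\dim H^i(C\otimes K)$ for a bounded complex $C$ of finitely generated free abelian groups that depends only on $P$, $x$ and $y$. The same is true for $\beta^i(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalised bar resolution of $S_x$ has one summand $P(z_i)$ in degree $i$ for each chain $x=z_0<\dots<z_i$. Its differential is the alternating sum of the deletions of $z_1,\dots,z_i$. Applying $\Hom(-,K_X)$ gives (1), and applying $\Hom(-,P(y))$ gives (3) for $\mu$. The other statements are dual.
\end{proof}

Let $P$ be connected with at least two elements. By \cite[Proposition 5.1]{IM}, $KP$ is $1$-Gorenstein if and only if $P$ is bounded. In that case $P(\hat0)=I(\hat1)$, and there are exact sequences
\begin{equation}\label{first}
0\to P(y)\to I(\hat1)\to K_{P\setminus\up y}\to0,\qquad 0\to K_{P\setminus\dn x}\to P(\hat0)\to I(x)\to0.
\end{equation}

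\begin{proposition}\label{topological}
Let $P$ be connected with at least two elements. Then $KP$ is Auslander regular if and only if $P$ is bounded and, for all $x,y,y'\in P$ with $y\not\le x$ and $y'\not\le x$,
\[\tilde H^i(\{z\mid z>x,\ z\not\geq y\})\ne0\ \mbox{ and }\ \tilde H^j(\{z\mid z<y',\ z\not\le x\})\ne0\quad\Longrightarrow\quad j\le i.\]
\end{proposition}

\begin{proof}
We may assume that $P$ is bounded. Lemma \ref{auslander}(2) holds trivially for $x=\hat1$ and for $y'=\hat0$. In the other cases, \eqref{first} and Lemma \ref{ext} show that $\mu^{i+2}(x,y)$ and $\beta^{j+2}(x,y')$ are the dimensions of the displayed spaces if $y\not\le x$, respectively $y'\not\le x$, and vanish otherwise.
\end{proof}

\begin{proposition}\label{semicontinuity}
Auslander regularity of $KP$ depends only on $P$ and $\ch K$. If $KP$ is Auslander regular for one field $K$, then the same holds in characteristic zero and in all but finitely many positive characteristics. Moreover $\gldim KP=\gldim\Q P$.
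\end{proposition}

\begin{proof}
By Lemma \ref{ext}(3), the numbers $\mu^i$ and $\beta^i$ depend only on $\ch K$. They are at least as large over $K$ as over $\Q$, with equality outside finitely many characteristics. Lemma \ref{auslander}(2) now gives the first two statements. For an Auslander regular incidence algebra, the global dimension equals both $\max_x\pdim I(x)$ and $\max_x\gr S_x$. Passing from $\Q$ to $K$ cannot decrease the first number and cannot increase the second.
\end{proof}

\subsection{Preliminaries on distributive lattices}
The \emph{MacNeille completion} of $P$ is the lattice containing $P$ as a subposet in which every element is a join of elements of $P$ and a meet of elements of $P$. All its join-irreducible and meet-irreducible elements lie in $P$.

A distributive lattice $L$ will always be the lattice of order ideals of a non-empty poset $J$. The rank $|x|$ of $x\in L$ is its cardinality. We write $\cov(x)$ and $\cocov(x)$ for the sets of upper and lower covers of $x$, and put $g(x)=|\cov(x)|=|\min(J\setminus x)|$. \emph{Rowmotion} is the bijection $x\mapsto x^+$ of $L$ determined by $\max(x^+)=\min(J\setminus x)$. Its inverse is $x\mapsto x^-$. We write $\mu_L$ and $\beta_L$ for the numbers above when they are computed over $KL$.

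\begin{theorem}[{\cite[Theorem 3.2, Corollary 3.6]{IM}}]\label{IM}
Let $x,y\in L$.
\begin{enumerate}
\item $\mu_L^i(x,y)=1$ if $\min(J\setminus x)\subseteq\max(y)$ and $i=g(x)$, and $\mu_L^i(x,y)=0$ otherwise.
\item $\beta_L^i(x,y)=1$ if $\max(y)\subseteq\min(J\setminus x)$ and $i=|\max(y)|$, and $\beta_L^i(x,y)=0$ otherwise.
\end{enumerate}
In particular, the minimal injective coresolution of $P(y)$ ends with $I(y^-)$ in degree $g(y^-)$, and the minimal projective resolution of $I(x)$ ends with $P(x^+)$ in degree $g(x)$.
\end{theorem}

\section{Step algebras and intervals in distributive lattices}
This section computes the cohomology of an open interval of a distributive lattice $L$ from which a subset $R\subseteq L$ has been deleted.

A pair $u\le v$ in $L$ is a \emph{step}, written $u\to v$, if $v\setminus u$ is an antichain of $J$. Equivalently $v\subseteq u\cup\min(J\setminus u)$, or again $u\supseteq v\setminus\max(v)$. If $u\to v$ and $u\le w\le v$, then $u\to w$ and $w\to v$. So the pairs in $R$ that are not steps span an ideal of $KR$.

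\begin{definition}
The \emph{step algebra} $E_R$ is the quotient of $KR$ by this ideal. It has the steps between elements of $R$ as a basis. The product of $u\to w$ and $w\to v$ is $u\to v$ if this is a step, and is zero otherwise.
\end{definition}

The algebra $E_L$ is a form of the Koszul dual of $KL$ (see \cite{Po} for Koszul incidence algebras). This motivates the next lemma but is not used in its proof.

For $u<v$ in $L$, a \emph{path of length $r$} from $u$ to $v$ is a chain $u=c_0<c_1<\dots<c_r=v$ with $c_{j-1}\to c_j$ for all $j$ and $c_1,\dots,c_{r-1}\in R$. Let $\BB(u,v)$ be the complex with the paths of length $r$ as a basis in degree $r$. Its differential is the alternating sum of the deletions of $c_1,\dots,c_{r-1}$, where a chain that is not a path is read as zero. We put $\BB(u,v)=0$ unless $u<v$.

\begin{lemma}\label{koszul}
For $u<v$ in $L$ we have
\[\dim\tilde H^{i-2}((u,v)\setminus R)=\dim H_r(\BB(u,v)),\quad\mbox{ where }\ r=|v|-|u|+1-i.\]
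\end{lemma}

\begin{proof}
First let $a<b$ in $L$. If $a\to b$, then $[a,b]$ is Boolean and $(a,b)$ is a sphere of dimension $|b|-|a|-2$. Otherwise $w=b\cap(a\cup\min(J\setminus a))$ lies in $(a,b)$, and the inequalities $z\geq z\cap w\le w$ contract $(a,b)$.

Let $\mathcal C$ have as a basis the pairs $(\sigma,\gamma)$, where $\sigma$ is a chain $u=z_0<\dots<z_i=v$ in $L$ and $\gamma\subseteq R\cap\{z_1,\dots,z_{i-1}\}$. Define
\[d'(\sigma,\gamma)=\sum_{\substack{0<j<i\\ z_j\notin\gamma}}(-1)^j(\sigma\setminus\{z_j\},\gamma),\qquad
d''(\sigma,\gamma)=\sum_{w}(-1)^{|\{c\in\gamma\,\mid\, c<w\}|}(\sigma,\gamma\cup\{w\}),\]
where $w$ runs through the elements of $R\cap\{z_1,\dots,z_{i-1}\}$ outside $\gamma$. These maps square to zero and commute. We consider the total complex, in which $(\sigma,\gamma)$ has homological degree $i-|\gamma|$.

The pairs with $R\cap\{z_1,\dots,z_{i-1}\}=\emptyset$ span a subcomplex. It is the reduced chain complex of $(u,v)\setminus R$, shifted by two. For every other $\sigma$, the pairs $(\sigma,\gamma)$ form under $d''$ the augmented cochain complex of a non-empty simplex. So the quotient is acyclic, and $H_i(\mathcal C)\cong\tilde H_{i-2}((u,v)\setminus R)$.

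Now fix $\gamma=\{c_1<\dots<c_{r-1}\}$ and put $c_0=u$, $c_r=v$. Under $d'$ the pairs $(\sigma,\gamma)$ form, up to a shift, the tensor product of the reduced chain complexes of the intervals $(c_{j-1},c_j)$. This is acyclic unless $(c_0,\dots,c_r)$ is a path. For a path, its homology is spanned by the cycle of top degree
\[\zeta_\gamma=\sum_\sigma\operatorname{sgn}(\sigma)\,(\sigma,\gamma).\]
Here $\sigma$ runs through the saturated chains from $u$ to $v$ containing $\gamma$. Such a chain lists the elements of $v\setminus u$, and $\operatorname{sgn}(\sigma)$ is the sign of this list relative to a fixed one. We have
\[d''\zeta_\gamma=\sum_w(-1)^{|\{c\in\gamma\,\mid\, c<w\}|}\zeta_{\gamma\cup\{w\}},\]
summed over all $w\in R$ lying strictly between two consecutive $c_j$. Thus the $\zeta_\gamma$ span a subcomplex isomorphic to $D\BB(u,v)$. Its inclusion is an isomorphism on $d'$-homology, and hence a quasi-isomorphism. Finally, $\zeta_\gamma$ has degree $|v|-|u|-(r-1)$.
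\end{proof}

\section{Homological characterisation of Auslander regular posets}

\subsection{Reduction to subposets of distributive lattices}
Posets with a distributive MacNeille completion are known as \emph{dissective} posets, and the order-theoretic part of the next proof is known, see \cite{Re}. As mentioned in the introduction, a classification of $2$-Gorenstein posets is announced in \cite{KKMM}.

\begin{proposition}\label{twogor}
Let $P$ be connected with at least two elements, and let $L$ be its MacNeille completion. Then $KP$ is $2$-Gorenstein if and only if $P$ is bounded and $L$ is distributive.
\end{proposition}

\begin{proof}
We may assume that $P$ is bounded. Let $\mathcal M=\bigcup_{y\in P}\max(P\setminus\up y)$. By \eqref{first}, the indecomposable summands of $I^1$ are the $I(x)$ with $x\in\mathcal M$. For such $x$, the syzygy $K_{P\setminus\dn x}$ of $I(x)$ has a simple socle, so it is indecomposable. Hence $KP$ is $2$-Gorenstein if and only if $P\setminus\dn x$ has a least element $j_x$ for every $x\in\mathcal M$.

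Suppose this holds. Every $a\in L$ is a join of elements of $P$, so $a\not\le x$ is equivalent to $j_x\le a$. Therefore $a\mapsto\{x\in\mathcal M\mid a\not\le x\}$ takes joins to unions and meets to intersections. If $a\not\le b$, choose $y,z\in P$ with $y\le a$, $b\le z$ and $y\not\le z$. Then a maximal element $x\geq z$ of $P\setminus\up y$ satisfies $b\le x$ and $a\not\le x$. So the map is injective, and $L$ is distributive.

Conversely, let $L$ be distributive and $x\in\max(P\setminus\up y)$. Any $a>x$ in $L$ is a meet of elements of $P$ strictly above $x$, so $a\geq y$. Thus $x$ is meet-irreducible in $L$. By distributivity, the elements of $L$ not below $x$ have a least element. It is join-irreducible and so lies in $P$.
\end{proof}

\subsection{Deleting interior elements}
\begin{definition}
An element $c$ of a distributive lattice $L$ is \emph{interior} if neither of the antichains $\max(c)$ and $\min(J\setminus c)$ is contained in a larger antichain of $J$.
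\end{definition}

The elements $\hat0$ and $\hat1$ are not interior. For interior $c$ we have $c^-=c\setminus\max(c)$ and $c^+=c\cup\min(J\setminus c)$. Consequently, for all $w\in L$,
\begin{equation}\label{duality}
c^-\to w\iff c^-\le w\le c\iff w\to c,\qquad c\to w\iff c\le w\le c^+\iff w\to c^+.
\end{equation}

\begin{example}\label{box}
Let $L\subset\Z^n$ be a product of $n$ intervals of integers, each with at least two elements. We call $L$ a \emph{box}. Here $J$ is a disjoint union of $n$ chains, and $u\to v$ means $v-u\in\{0,1\}^n$. An element $c$ is interior if and only if none of its coordinates is extremal. In that case $c^\pm=c\pm\one$, where $\one=(1,\dots,1)$. For a finite set $B\subset\Z^n$, the algebra $E_B$ is the same for all boxes containing $B$.
\end{example}

For the rest of this section, $R$ is a set of interior elements of $L$, and we put $P=L\setminus R$ and $\Gamma=E_R$. We also put
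\[\Rin=\{c\in R\mid c^-\notin R\},\qquad\Rout=\{d\in R\mid d^+\notin R\}.\]
The numbers $\mu^i$ and $\beta^i$ refer to $KP$.

\begin{proposition}\label{formulas}
Let $x,y\in P$.
\begin{enumerate}
\item We have $\gr S_x\geq g(x)$. If $x^+\notin R$, then $\pdim I(x)=g(x)$.
\item Let $x=c^-$ with $c\in\Rin$. If $y^-\notin R$, then $\mu^i(x,y)=0$ for all $i$. If $y=d^+$ with $d\in\Rout$, then for all $i\in\Z$ and $h=|y|-|x|-1-i$,
\[\mu^i(x,y)=\dim\Ext^h_\Gamma(I(c),S_d),\qquad\beta^i(x,y)=\dim\Ext^h_\Gamma(S_c,P(d)).\]
\item If $p=\pdim I(x)>g(x)$ and $\beta^p(x,y)\ne0$, then $y^-\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restriction from $L$ to $P$ is exact, and it preserves $P(z)$ and $I(z)$ for $z\in P$. Consider the minimal injective coresolution of $P(y)$ over $KL$. If it contains $I(d)$ with $d\in R$, then $\min(J\setminus d)\subseteq\max(y)$ by Theorem \ref{IM}. Since $d$ is interior, equality holds and $d=y^-$. So for $y^-\notin R$ the coresolution restricts to the minimal one over $KP$. For $d=y^-\in R$ it restricts to an exact sequence
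\[0\to P(y)\to I^0\to\dots\to I^{g(d)-1}\to K_{P\cap\dn d}\to0,\]
where the summands of the $I^i$ are modules $I(z)$ for pairwise distinct $z\in P$ with $z>d$. The minimal injective coresolution of $K_{P\cap\dn d}$ involves only $I(z)$ with $z<d$, by Lemma \ref{ext}(1). Splicing the two therefore gives the minimal injective coresolution of $P(y)$. For $x<d$, the second part contributes $\dim\tilde H^{i-g(d)-1}((x,d)\setminus R)$ to $\mu^i(x,y)$. Note that $|y|=|d|+g(d)$. Lemma \ref{koszul} and the dual argument now give, with $r=|y|-|x|-i$,
\begin{align}
\mu^i(x,y)&=\mu^i_L(x,y)+\begin{cases}\dim H_r(\BB(x,y^-))&\mbox{if }y^-\in R,\\0&\mbox{otherwise,}\end{cases}\label{mu}\\
\beta^i(x,y)&=\beta^i_L(x,y)+\begin{cases}\dim H_r(\BB(x^+,y))&\mbox{if }x^+\in R,\\0&\mbox{otherwise.}\end{cases}\label{beta}
\end{align}

(1) The second statement follows from \eqref{beta} and Theorem \ref{IM}. The first summand in \eqref{mu} vanishes for $i<g(x)$. If the second is non-zero, there is a path $x=c_0<\dots<c_r=y^-$ with $c_1,\dots,c_r\in R$. Put $s_j=|c_j|-|c_{j-1}|$. Removing the $s_j\geq1$ elements of $c_j\setminus c_{j-1}$ from $\min(J\setminus c_{j-1})$ leaves a non-maximal antichain. It is contained in the maximal antichain $\min(J\setminus c_j)$. Hence $g(c_j)\geq g(c_{j-1})-s_j+1$. Summing over $j$, we get
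\[i=|y|-|x|-r=g(c_r)+\sum_{j=1}^r(s_j-1)\geq g(x).\]

(2) The antichain $\min(J\setminus x)=\max(c)$ is maximal, so $\mu^i_L(x,y)\neq0$ would force $y=c\notin P$. Likewise, for $y=d^+$, the inequality $\beta^i_L(x,y)\ne0$ would force $x=d\notin P$. So only the second summands in \eqref{mu} and \eqref{beta} remain. By \eqref{duality}, the steps from $x$ to elements of $R$ form a basis of the right $\Gamma$-module $I(c)$, with the action given by composition of steps. Hence $\BB(x,d)$ is the normalised bar complex of $I(c)$ and $DS_d$ over $\Gamma$, shifted by one. This gives
\[H_{h+1}(\BB(x,d))\cong\Tor_h^\Gamma(I(c),DS_d)\cong D\Ext^h_\Gamma(I(c),S_d).\]
In the same way, the steps from elements of $R$ to $y$ form a basis of the left module $DP(d)$. Therefore $H_{h+1}(\BB(c,y))\cong\Tor^\Gamma_h(S_c,DP(d))\cong D\Ext^h_\Gamma(S_c,P(d))$.

(3) The functor $\Ext^p_{KP}(I(x),-)$ is right exact, so $\Ext^p_{KP}(I(x),P(y))\ne0$. Suppose $y^-\notin R$. Then the coresolution of $P(y)$ is restricted from $L$. Restriction is bijective on $\Hom(I(x),I(z))$ for $z\in P$, since both spaces are spanned by the canonical map if $z\le x$ and vanish otherwise. So $\Ext^p_{KL}(I(x),P(y))\neq0$. This is impossible, because $I(x)$ has projective dimension $g(x)<p$ over $KL$.
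\end{proof}

We can now prove the characterisation.

\begin{theorem}\label{main}
Let $R$ be a set of interior elements of a distributive lattice $L$, and let $\Gamma=E_R$. Then $K(L\setminus R)$ is Auslander regular if and only if, for all $c\in\Rin$, $d,e\in\Rout$ and $h,h'\geq0$,
\begin{equation}\label{criterion}
\Ext^h_\Gamma(I(c),S_d)\ne0\ \mbox{ and }\ \Ext^{h'}_\Gamma(S_c,P(e))\neq0\quad\Longrightarrow\quad|e^+|-h'\le|d^+|-h.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{formulas}(2), condition \eqref{criterion} is Lemma \ref{auslander}(2) for $x=c^-$, $y=d^+$ and $y'=e^+$. So it is necessary.

Assume \eqref{criterion}, let $x\in P$ and put $p=\pdim I(x)$. We must show $p\le\gr S_x$. If $p\le g(x)$, this is Proposition \ref{formulas}(1). Otherwise $x=c^-$ with $c\in\Rin$, again by part (1), and $\beta^p(x,e^+)\ne0$ for some $e\in\Rout$ by part (3). For $i=\gr S_x$, part (2) gives $\mu^i(x,d^+)\ne0$ for some $d\in\Rout$. Hence $p\le i$ by \eqref{criterion}.
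\end{proof}

We record three consequences.

\begin{corollary}\label{dimtwo}
Let $P$ be a connected poset with at least two elements and of order dimension at most two, with MacNeille completion $L$. Then $KP$ is Auslander regular if and only if $P$ is bounded, $L$ is distributive and $R=L\setminus P$ satisfies \eqref{criterion}.
\end{corollary}

\begin{proof}
By Proposition \ref{twogor} we may assume that $P$ is bounded and $L$ is distributive. An order embedding of $P$ into a product of two finite chains extends to an order embedding of $L$ by taking joins. So $L$ has order dimension at most two, and $J$ has width at most two by \cite[Theorem 1.2]{Di}. An element $c\in R$ is neither $\hat0$, $\hat1$, join-irreducible nor meet-irreducible. Thus $\max(c)$ and $\min(J\setminus c)$ both have two elements, and $c$ is interior. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{antichain}
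If $R$ is an antichain of interior elements of a distributive lattice $L$, then $K(L\setminus R)$ is Auslander regular over every field. For $c\in R$ we have $\pdim I(c^-)=|\cov(c)|+|\cocov(c)|-1$.
\end{corollary}

\begin{proof}
Here $\Gamma$ is semisimple and $\Rin=\Rout=R$. The hypothesis of \eqref{criterion} forces $c=d=e$ and $h=h'=0$. Proposition \ref{formulas} gives $\pdim I(c^-)=|c^+|-|c^-|-1$.
\end{proof}

\begin{example}
Deleting the centre of $\{0,1,2\}^2$ gives the poset with eight elements and global dimension three in \cite[Section 4]{IM}. If $J$ consists of two incomparable elements that both lie below two further incomparable elements, then deleting the ideal $\min(J)$ gives the Bruhat order of $S_3$.
\end{example}

\begin{corollary}\label{hierarchy}
For $n\geq2$, let $P$ be obtained from $\{0,1,2,3\}^n$ by deleting $c=(1,\dots,1)$ and $d=(2,\dots,2,1)$. Over every field, $KP$ is $n$-Gorenstein and not $(n+1)$-Gorenstein.
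\end{corollary}

\begin{proof}
If $x^+\in R=\{c,d\}$, then $g(x)=n$. So $KP$ is $n$-Gorenstein by Proposition \ref{formulas}(1). We have $\Rin=\Rout=R$, and $\Gamma$ is the path algebra of $c\to d$. Over $\Gamma$, both $\Hom(I(d),S_c)$ and $\Hom(S_d,P(d))$ are non-zero. Proposition \ref{formulas}(2) gives $\mu^n(d^-,c^+)\ne0$ and $\beta^{2n-1}(d^-,d^+)\neq0$. So $I(d^-)$ is a summand of $I^n$ of projective dimension greater than $n$.
\end{proof}

\section{Fractionally Calabi--Yau algebras and intervals of Auslander regular posets}
We now apply Theorem \ref{main} to sets $R$ made of several translates of one subset of $\Z^k$. For an algebra $\Lambda$ of finite global dimension, $\nu=-\otimes^{\mathbf L}_\Lambda D\Lambda$ is the Serre functor of the bounded derived category $\Db(\Lambda)$. We call $\Lambda$ \emph{$(\ell,s)$-periodic} if $\nu^\ell P(b)\cong P(b)[s]$ for every indecomposable projective module $P(b)$. This holds in particular if $\nu^\ell\cong[s]$, that is, if $\Lambda$ is fractionally Calabi--Yau of dimension $s/\ell$.

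Let $B\subset\Z^k$ be finite and non-empty, let $\Lambda=E_B$, and let $\ell\geq1$. Put
\[b_t=(b+t\one,t)\in\Z^{k+1},\qquad R=\{b_t\mid b\in B,\ 0\le t<\ell\}.\]
Choose a box $L=\{-a,\dots,a\}^{k+1}$ in which all elements of $R$ are interior, and define
\[\mathcal P(B,\ell)=L\setminus R.\]
This poset does not depend on $K$. Since $(b_t)^+=b_{t+1}$, we have $\Rin=\{b_0\mid b\in B\}$ and $\Rout=\{b_{\ell-1}\mid b\in B\}$. The next lemma concerns $\Gamma=E_R$; compare \cite{CIM}.

\begin{lemma}\label{replicated}
For $b,b'\in B$ and $h\in\Z$ we have
\begin{align*}
\Ext^h_\Gamma(I(b_0),S_{b'_{\ell-1}})&\cong\Hom_{\Db(\Lambda)}(\nu^\ell P(b),S_{b'}[h-\ell+1]),\\
\Ext^h_\Gamma(S_{b_0},P(b'_{\ell-1}))&\cong\Hom_{\Db(\Lambda)}(S_b,\nu^{-\ell}I(b')[h-\ell+1]).
\end{align*}
\end{lemma}

\begin{proof}
We have $b_t\to b'_t$ if and only if $b\to b'$, and $b_t\to b'_{t+1}$ if and only if $b'\to b$. There are no other steps in $R$. Let $e_t\in\Gamma$ be the idempotent of the layer $\{b_t\mid b\in B\}$. Then $e_t\Gamma e_t=\Lambda$, and $e_t\Gamma e_{t+1}\cong D\Lambda$ as bimodules, with $b_t\to b'_{t+1}$ corresponding to the dual basis vector of $b'\to b$. So $\Gamma$ is the replicated algebra of $\Lambda$ with $\ell$ layers.

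For a complex $X$ of $\Lambda$-modules, write $X_t$ for $X$ placed in layer $t$. We have $I(b)_0=I(b_0)$ and $P(b)_{\ell-1}=P(b_{\ell-1})$. Hence $X\mapsto X_0$ and $X\mapsto X_{\ell-1}$ are fully faithful on $\Db(\Lambda)$.

Let $t<\ell-1$, and let $X$ be a bounded complex of projective $\Lambda$-modules. There is an exact sequence of complexes
\[0\to(\nu X)_{t+1}\to X\otimes_\Lambda e_t\Gamma\to X_t\to0.\]
The terms of the middle complex are sums of modules $P(b_t)=I(b_{t+1})$. So it has no morphisms to shifts of $S_{b'_{\ell-1}}$ and none from shifts of $S_{b_0}$. Therefore $X_t\to(\nu X)_{t+1}[1]$ becomes an isomorphism under $\RHom(-,S_{b'_{\ell-1}})$ and under $\RHom(S_{b_0},-)$. By iteration, these two functors take the same values on $X_0$ and on $(\nu^{\ell-1}X)_{\ell-1}[\ell-1]$. Taking $X=\nu P(b)$ gives the first formula, and taking $X=\nu^{-\ell}I(b')$ gives the second.
\end{proof}

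\begin{theorem}\label{transfer}
Let $B\subset\Z^k$ be finite and non-empty, and let $P=\mathcal P(B,\ell)$.
\begin{enumerate}
\item If $E_B$ is $(\ell,s)$-periodic over $K$, then $KP$ is Auslander regular.
\item If $E_B$ is $(\ell,s)$-periodic over $\Q$ and $KP$ is Auslander regular, then $E_B$ is $(\ell,s)$-periodic over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\nu^\ell P(b)\cong P(b)[s]$ and $\nu^{-\ell}I(b')\cong I(b')[-s]$. So both spaces in Lemma \ref{replicated} are one-dimensional for $b=b'$ and $h=s+\ell-1$, and zero otherwise. Thus \eqref{criterion} holds.

(2) Put $x_b=(b_0)^-$, $y_b=(b_{\ell-1})^+$ and $f=(\ell+1)(k+1)-s-\ell$. By the proof of (1) and Proposition \ref{formulas}(2), over $\Q$ we have
\begin{equation}\label{delta}
\mu^i(x_b,y_{b'})=\beta^i(x_b,y_{b'})=\delta_{b,b'}\,\delta_{i,f}.
\end{equation}
By Lemma \ref{ext}(3), it follows that $\beta^f(x_b,y_b)\ne0$ over $K$ for every $b$. Suppose $\mu^i(x_b,y_{b'})\ne0$ over $K$. Then Lemma \ref{auslander}(2) gives $f\le i$, and Lemma \ref{auslander}(3) gives $i\le f$. The sum $\sum_i(-1)^i\mu^i(x_b,y_{b'})$ does not depend on the field, by Lemma \ref{ext}(3). Hence the formula for $\mu$ in \eqref{delta} also holds over $K$. By Proposition \ref{formulas}(2) and Lemma \ref{replicated}, we get $\dim\Hom(\nu^\ell P(b),S_{b'}[j])=\delta_{b,b'}\delta_{j,s}$ over $K$. So the minimal complex of projective modules representing $\nu^\ell P(b)$ is $P(b)[s]$.
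\end{proof}

To use this theorem we need many periodic step algebras. Let $V$ be a set with $k\geq1$ elements. We identify a subset $w\subseteq V$ with its indicator vector in $\Z^V$. For an arbitrary family $Y$ of subsets of $V$, put
\[B(Y)=\{w\mid w\in Y\}\cup\{-w\mid w\subseteq V,\ w\notin Y\}\subset\Z^V.\]

\begin{proposition}\label{tilting}
Over every field, $E_{B(Y)}$ is derived equivalent to the incidence algebra $C$ of the Boolean lattice of subsets of $V$. In particular $\nu^3\cong[k]$ on $\Db(E_{B(Y)})$.
\end{proposition}

\begin{proof}
Let $H$ be the incidence algebra of the chain $0<1$, so that $C=H^{\otimes k}$. Consider the $H$-modules $T_1=P(1)$, $T_0=P(0)=I(1)$ and $T_{-1}=I(0)$. For $z,z'\in\{-1,0,1\}$ we have
\[\RHom_H(T_{z'},T_z)\cong\begin{cases}K&\mbox{if }z'-z\in\{0,1\},\\K[-1]&\mbox{if }(z',z)=(-1,1),\\0&\mbox{otherwise.}\end{cases}\]
For $z\in B(Y)$, let $T_z=\bigotimes_{v\in V}T_{z_v}$. Thus $T_w=P(w)$ and $T_{-w}=I(V\setminus w)$. We show that $T=\bigoplus_{z\in B(Y)}T_z$ is a tilting complex with endomorphism algebra $E_{B(Y)}$.

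By the K\"unneth formula, a non-zero extension of positive degree from $T_{z'}$ to $T_z$ requires $(z'_v,z_v)=(-1,1)$ for some $v$. Then $z'=-w'$ and $z=w$ with $w'\notin Y$ and $w\in Y$. Non-vanishing of all tensor factors forces each pair $(z'_v,z_v)$ to be $(0,0)$ or $(-1,1)$. So $w=w'$, a contradiction.

Next, $\Hom(T_{z'},T_z)$ is one-dimensional if $z\to z'$, and zero otherwise. Fix non-zero maps $T_1\to T_0\to T_{-1}$, and take as generators the tensor products of these maps and of identities. If $z\to z'\to z''$ and $z\to z''$, then in each tensor factor one of the two maps to be composed is an identity. So the generators multiply as in $E_{B(Y)}$.

Finally, by Theorem \ref{IM}, the minimal projective resolution of $I(V\setminus w)$ contains $P(w)$ once, and otherwise only modules $P(w')$ with $w'\subsetneq w$. By induction on $|w|$, every $P(w)$ lies in the thick subcategory generated by $T$. The derived equivalence now follows from \cite{Ri}.

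We have $\nu^3\cong[1]$ for $H$ by \cite{MY}, and hence $\nu^3\cong[k]$ for $H^{\otimes k}$, see \cite[Section 2.1]{HIMO}. Derived equivalences commute with Serre functors.
\end{proof}

\begin{theorem}\label{universal}
Let $X$ be a finite bounded poset. There is a finite bounded poset $P$ that has an interval isomorphic to $X$, and such that $KP$ is Auslander regular for every field $K$.
\end{theorem}

\begin{proof}
Let $W=X\setminus\{\hat0\}$ and $\iota(x)=\{a\in W\mid a\le x\}$. Then $\iota$ is an order embedding of $X$ into the subsets of $W$, and its image contains $\emptyset$ and $W$. Let $V=W\sqcup\{*\}$ and
\[Y=\{w\cup\{*\}\mid w\subseteq W,\ w\notin\iota(X)\}.\]
By Proposition \ref{tilting} and Theorem \ref{transfer}(1), the poset $P=\mathcal P(B(Y),3)$ is Auslander regular over every field.

The interval of the box from $(\{*\},0)$ to $(V,0)$ consists of the points $(w\cup\{*\},0)$ with $w\subseteq W$. Such a point is deleted exactly when $w\cup\{*\}\in B(Y)$. Its $*$-coordinate is $1$, so this happens exactly when $w\notin\iota(X)$. Hence both end points belong to $P$, and the interval between them in $P$ is isomorphic to $X$.
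\end{proof}

\section{Dependence on the characteristic}
In view of Theorem \ref{transfer}, we look for a set $B$ such that $E_B$ is periodic over $\Q$ but not over fields of certain prescribed characteristics. We obtain it from Proposition \ref{tilting} by one further tilt. This tilt is in the spirit of higher APR tilting \cite{IO}, and it is available when a certain simplicial complex is a homology sphere over $K$. Links enter as in Reisner's criterion \cite{Rei}.

Fix $N\geq1$. Let $\Delta$ be a triangulation of the lens space $L(N,1)$, with vertex set $W$; we count $\emptyset$ as a face. This is a closed connected orientable $3$-manifold with first homology group $\Z/N$. Links of non-empty faces are spheres, and $\Delta$ has the $K$-homology of $S^3$ if $\ch K$ does not divide $N$. (Characteristic zero does not divide $N$.) Let $U$ be the set of subsets of $W$ that are not faces, and note that $W\in U$. Put $k=|W|+1$.

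Apply Proposition \ref{tilting} to $V=\{*\}\sqcup W$ and $Y=\{w\mid w\subseteq W\}\cup\{\{*\}\cup\sigma\mid\sigma\in\Delta\}$. Writing the $*$-coordinate first, we obtain
\[B'=B(Y)=\{(-1,-u)\mid u\in U\}\cup\{(0,w)\mid w\subseteq W\}\cup\{(1,\sigma)\mid\sigma\in\Delta\}.\]
Let $q=(1,\emptyset)\in B'$. Define $\varphi:B'\to\{0,1\}$ by $\varphi(0,u)=1$ for $u\in U$, and $\varphi=0$ elsewhere. Put $q'=(1,W,0)$ and
\[B=\{(b,\varphi(b))\mid b\in B'\setminus\{q\}\}\cup\{q'\}\subset\Z\times\Z^W\times\Z.\]
A step in $B'$ that starts at some $(0,u)$ with $u\in U$ ends at a point of the same form. So the extra coordinate does not change the steps within $B'\setminus\{q\}$. No step in $B$ leads from $q'$ to another point. The other points with a step to $q'$ are those coming from
\[F=(\{0,1\}\times\Delta)\setminus\{q\}\subseteq B'.\]

\begin{lemma}\label{good}
If $\ch K$ does not divide $N$, then $E_B$ is $(3,k)$-periodic.
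\end{lemma}

\begin{proof}
We work over $\Lambda'=E_{B'}$. The module $P(1,\sigma)$ is supported on the points $(1,\tau)$ with $\sigma\subseteq\tau\in\Delta$. The simplicial boundary maps give a projective resolution
\[0\to\bigoplus_{\sigma\in\Delta,\,|\sigma|=4}P(1,\sigma)\to\dots\to\bigoplus_{\sigma\in\Delta,\,|\sigma|=1}P(1,\sigma)\to P(q)\to S_q\to0.\]
Indeed, at the vertex $(1,\tau)$ the projective terms form the augmented chain complex of the simplex $\tau$.

Apply $\Hom(-,P(b))$ to the projective terms. The result is zero unless $b=(\varepsilon,w)$ with $\varepsilon\in\{0,1\}$ and $w\in\Delta$. In that case it is the complex $C(w)$ of cochains of $\Delta$ supported on faces containing $w$, and
\[H^i(C(w))\cong\tilde H^{i-|w|-1}(\operatorname{lk}_\Delta w;K).\]
By our assumption on $K$, this is $K$ for $i=4$ and zero otherwise, also when $w=\emptyset$. A fundamental cycle of $\Delta$ has coefficient $\pm1$ on every facet. So evaluation on it gives isomorphisms $H^4(C(w))\to K$, and these are compatible with the inclusions $C(w')\subseteq C(w)$ for $w\subseteq w'$.

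Consider
\[T=S_q[-4]\oplus\bigoplus_{b\in B'\setminus\{q\}}P(b).\]
We have $\RHom(P(b),S_q)=0$ for $b\ne q$, and $\RHom(S_q,S_q)=K$. We have just seen that $\RHom(S_q[-4],P(b))$ is $K$ for $b\in F$, and zero for the other $b\neq q$. The resolution above shows that $P(q)$ lies in the thick subcategory generated by $T$. Thus $T$ is a tilting complex.

For a step $(\varepsilon,w)\to(\varepsilon',w')$ in $F$, the map $P(\varepsilon',w')\to P(\varepsilon,w)$ induces the inclusion $C(w')\subseteq C(w)$. By the compatibility above, $\End(T)\cong E_B$, where $S_q[-4]$ corresponds to $q'$. So $E_B$ is derived equivalent to $\Lambda'$ by \cite{Ri}, and Proposition \ref{tilting} gives $\nu^3\cong[k]$.
\end{proof}

\begin{lemma}\label{bad}
If $\ch K$ divides $N$, then $E_B$ is not $(3,k)$-periodic.
\end{lemma}

\begin{proof}
Suppose it is. For $b,b'\in B$, Serre duality gives
\begin{equation}\label{symmetry}
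\begin{aligned}
\Ext^i(I(b),P(b'))&\cong D\Hom(P(b')[i],\nu^2P(b))\\
&\cong D\Hom(\nu P(b')[i],\nu^3P(b))\cong D\Ext^{k-i}(I(b'),P(b)).
\end{aligned}
\end{equation}
Choose a vertex $v\in W$, and take $b=(1,\{v\},0)$ and $b'=q'$.

Let $Z\subseteq B$ be the set of points whose first coordinate is $0$ or $1$. It consists of $0/1$-vectors, so $E_Z$ is the incidence algebra $KZ$. Its least element is $o=(0,\emptyset,0)$. Steps that start in $Z$ end in $Z$, so Ext groups between modules supported on $Z$ can be computed over $KZ$. The modules $P(b)$, $P(q')$, $I(b)$ and $I(q')$ are all supported on $Z$.

The kernel of $P(o)\to I(q')$ is $K_{U'}$, for the filter $U'=\{(0,u,1)\mid u\in U\}$ of $Z$. So the minimal projective resolution of $I(q')$ involves only $P(o)$ and modules $P(a)$ with $a\in U'$. The module $P(b)$ vanishes at $o$ and on $U'$. Hence $\Ext^j(I(q'),P(b))=0$ for all $j$.

On the other hand, $P(q')=S_{q'}$, and the kernel of $P(o)\to I(b)$ is $K_{Z\setminus\dn b}$. Lemma \ref{ext}(2) gives
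\[\Ext^3(I(b),P(q'))\cong\Ext^2(K_{Z\setminus\dn b},S_{q'})\cong\tilde H^1(\{z\in Z\mid z<q',\ z\not\le b\}).\]
The poset on the right is $\{0<1\}\times(\Delta\setminus\{\emptyset,\{v\}\})$. It is homotopy equivalent to the lens space with the point $v$ removed. Its first cohomology is $\Hom(\Z/N,K)\ne0$, which contradicts \eqref{symmetry}.
\end{proof}

\begin{theorem}\label{characteristic}
\begin{enumerate}
\item For every finite set $\Sigma$ of primes there is a finite bounded poset $P$ such that $KP$ is Auslander regular if and only if $\ch K\notin\Sigma$.
\item If a finite poset $P$ is Auslander regular over some field, then there is a finite set $\Sigma$ of primes such that $KP$ is Auslander regular if and only if $\ch K\notin\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is contained in Proposition \ref{semicontinuity}. For (1), let $N$ be the product of the primes in $\Sigma$, and let $P=\mathcal P(B,3)$ for the set $B$ above. If $\ch K\notin\Sigma$, then $KP$ is Auslander regular by Lemma \ref{good} and Theorem \ref{transfer}(1). Let $\ch K\in\Sigma$. Then $E_B$ is $(3,k)$-periodic over $\Q$ by Lemma \ref{good}, but not over $K$ by Lemma \ref{bad}. So $KP$ is not Auslander regular, by Theorem \ref{transfer}(2).
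\end{proof}

\begin{remark}
Order the elements of a poset by a linear extension. By \cite[Section 4]{KKM}, the Coxeter matrix of an Auslander regular incidence algebra is then a permutation matrix times an upper triangular matrix. For lattices the converse holds \cite{KMT}, and \cite[Section 3.1]{KKMM} asks for the range of algebras in which it holds. The Coxeter matrix of a poset does not depend on the field. Theorem \ref{characteristic} therefore shows that the converse fails for incidence algebras of bounded posets in every positive characteristic.
\end{remark}

\end{document}
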